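\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sparse spanning subgraphs of $t$-tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $t$-tough if every cutset $S$ leaves at most $|S|/t$ components. Kriesell's conjecture, a toughness analogue of Mader's theorem on minimally $k$-connected graphs, was recently disproved. We determine how far the degrees can be lowered if some toughness may be given up. For $2\le s\le t$ and large $\Delta$, every $t$-tough graph of maximum degree $\Delta$ has an $s$-tough spanning subgraph of maximum degree $\Delta^{O(\log s/\log t)}$. This is best possible even for the average degree, and the constant in the exponent is asymptotically $1$. We also prove that every sufficiently tough graph of order $n$ has an $s$-tough spanning subgraph with $\Omega(n/s)$ vertices of degree $\lceil 2s\rceil$. On the other hand, the best toughness that can be guaranteed with $O(n)$ edges is exactly $1/2$ for $1$-tough graphs, and exactly $1$ for $t$-tough graphs with any fixed $t\ge2$.
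\end{abstract}

\section{Introduction}

Graphs are finite and simple unless stated otherwise. We write $\omega(G)$ for the number of components, $\alpha(G)$ for the independence number and $\Delta(G)$ for the maximum degree of $G$, and $N(X)$ for the set of vertices with a neighbor in $X$. Logarithms are natural.

\begin{defi}
A $k$-connected graph is minimally $k$-connected if none of its proper spanning subgraphs is $k$-connected.
\end{defi}

\begin{thm}[Mader \cite{mader}]\label{mader}
A minimally $k$-connected graph of order $n$ has at most $kn$ edges, and more than $\frac{k-1}{2k-1}n$ of its vertices have degree $k$.
\end{thm}

Thus $k$-connectivity is always witnessed by a sparse spanning subgraph. We study the same question for Chv\'atal's toughness \cite{chvatal}.

\begin{defi}
Let $t>0$. A graph $G$ is $t$-tough if $|S|\ge t\,\omega(G-S)$ whenever $\omega(G-S)\ge2$. Its toughness is the supremum of such $t$. It is minimally $t$-tough if its toughness is $t$ and no proper spanning subgraph of it is $t$-tough.
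\end{defi}

All degrees of a noncomplete $t$-tough graph are at least $\lceil 2t\rceil$. The following analogue of Mader's theorem was proposed by Kriesell for $t=1$ (see \cite{ksv}) and by Katona and Varga \cite{kv} in general.

\begin{conj}\label{kriesell}
Every minimally $t$-tough graph has a vertex of degree $\lceil 2t\rceil$.
\end{conj}

For $t=1$, Katona, Solt\'esz and Varga \cite{ksv} found a vertex of degree at most $n/3+1$. They also showed that, for rational $t$, minimally $t$-tough graphs contain arbitrary induced subgraphs. The conjecture is now known to be false. Zheng and Sun \cite{zs} disproved it for some $t>1$, Luo and Wu \cite{lw} disproved it for $t=1$, and Ma and Yang \cite{my} constructed minimally $1$-tough graphs of arbitrarily large minimum degree.

This leaves the question behind the conjecture: how sparse can a spanning subgraph of a $t$-tough graph be made, if it is only required to be $s$-tough for some $s<t$? For $s\le1$, answers come from spanning trees and closed walks of bounded degree \cite{win,walks} and from fractional Hamiltonian cycles \cite{ct}. A proof that every sufficiently tough graph is Hamiltonian has been announced in \cite{chvproof}. For $s>1$ we know of no earlier bound. The closest results give bounded-degree subgraphs with many edge-disjoint spanning trees \cite{isolated}, or preserve toughness under random deletion of vertices \cite{chs}. Our main result is the following.

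\begin{thm}\label{main}
Let $s\ge1$ and let $k$ be a positive integer. Every $(200s)^{k+1}$-tough graph of maximum degree at most $\Delta$ has an $s$-tough spanning subgraph of maximum degree at most $10^5s^2\Delta^{1/k}$.
\end{thm}

The power of $\Delta$ cannot be avoided.

\begin{thm}\label{lower}
For every $s_0>1$ there are $c,\kappa_0>0$ with the following property. If $s_0\le s\le t$ and $\Delta\ge t^{\kappa_0}$, then there is a $t$-tough graph of maximum degree at most $\Delta$ in which every $s$-tough spanning subgraph has average degree at least $\Delta^{c\log s/\log t}$. If $s_0$ is large, then $c$ can be taken arbitrarily close to $1$.
\end{thm}

Let $D(\Delta,t,s)$ be the least $D$ such that every $t$-tough graph of maximum degree at most $\Delta$ has an $s$-tough spanning subgraph of maximum degree at most $D$.

\begin{cor}\label{sharp}
Fix $s_0>1$. Uniformly for $s_0\le s\le t$ and $\Delta\ge t^{\kappa_0}$,
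\[ D(\Delta,t,s)=\Delta^{\Theta(\log s/\log t)}. \]
If $s$, $\log t/\log s$ and $\log\Delta/\log t$ tend to infinity, then
\[ D(\Delta,t,s)=\Delta^{(1+o(1))\log s/\log t}. \]
\end{cor}

In terms of the order, we can say exactly when the edge bound of Theorem \ref{mader} has an analogue.

\begin{thm}\label{order}
Fix $s>1$ and let $t=t(n)\ge s$. The $t$-tough graphs of order $n$ all have $s$-tough spanning subgraphs with $O(n)$ edges if and only if $t\ge n^\gamma$ for some $\gamma>0$ and all large $n$. In that case the subgraphs can be chosen with bounded maximum degree.
\end{thm}

So constant toughness never forces a spanning subgraph with $O(n)$ edges and toughness $1+\varepsilon$. In contrast, the second half of Theorem \ref{mader} survives with constant toughness. The conclusion of Conjecture \ref{kriesell} can be achieved at linearly many vertices, and we determine their number up to a constant factor.

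\begin{thm}\label{many}
Let $s\ge1$.
\begin{enumerate}
\item[(i)] Every noncomplete $10^9s^4$-tough graph of order $n$ has an $s$-tough spanning subgraph with at least $n/(220s)$ vertices of degree $\lceil 2s\rceil$.
\item[(ii)] For all $t\ge s$, $\varepsilon>0$ and large $n$, there is a $t$-tough graph of order $n$ in which every $s$-tough spanning subgraph has at most $\big(\frac2{s+1}+\varepsilon\big)n$ vertices of degree at most $\log n$.
\end{enumerate}
\end{thm}

Finally we return to small toughness, including the case $t=1$ considered by Kriesell.

\begin{thm}\label{threshold}
Let $(t,\sigma)=\big(\frac1j,\frac1{j+1}\big)$ for a positive integer $j$, or let $t\ge2$ and $\sigma=1$. Every $t$-tough graph of order $n$ has a $\sigma$-tough spanning subgraph with $O(n)$ edges. For every $s>\sigma$ there is $c>0$ such that, for all large $n$, some $t$-tough graph of order $n$ has no $s$-tough spanning subgraph with fewer than $n^{1+c/\log\log n}$ edges.
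\end{thm}

\begin{thm}\label{subquadratic}
For fixed $0<s<t$, every $t$-tough graph of order $n$ has an $s$-tough spanning subgraph with $o(n^2)$ edges.
\end{thm}

The first assertion of Theorem \ref{threshold} follows quickly from \cite{walks,ct}; what is new is that it is sharp. We do not determine the threshold $\sigma$ for the remaining values of $t$.

Section \ref{sec_main} contains the proof of Theorem \ref{main}. In Section \ref{sec_lower} we prove Theorem \ref{lower}, Corollary \ref{sharp} and Theorem \ref{order}. Theorem \ref{many} is proved in Section \ref{sec_many}, and Theorems \ref{threshold} and \ref{subquadratic} in Section \ref{sec_linear}.

\section{Proof of the main result}\label{sec_main}

We pack as many sparse tough subgraphs into the graph as possible. Every set of uncovered vertices then contains a large independent set, so it has many neighbors. This lets us attach the uncovered vertices and connect the pieces while adding few edges at each vertex. We begin with a standard observation.

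\begin{claim}\label{expand}
If $G$ is a noncomplete $t$-tough graph, then $|N(I)|\ge t|I|$ for every independent set $I$. Every $t$-tough graph of order $n\ge t+1$ has independence number at most $n/(t+1)$.
\end{claim}
\begin{proof}
If $|I|\ge2$, then deleting $N(I)$ leaves at least $|I|$ components. If $|I|=1$, we use that all degrees are at least $2t$. The second statement follows from the first, and is trivial for complete graphs.
\end{proof}

\begin{defi}
Let $r\ge1$. A graph $Q$ is $r$-solid if it has at least $r$ vertices and $\omega(Q-S)\le1+|S|/r$ for every $S\subseteq V(Q)$.
\end{defi}

Since $\omega\le2(\omega-1)$ for $\omega\ge2$, an $r$-solid graph is $r/2$-tough. The next lemma is in the spirit of Mader's results on highly connected subgraphs. Decompositions of tough graphs into highly connected pieces are also used in \cite{isolated}.

\begin{lemma}\label{solid}
If a graph $H$ on $m\ge1$ vertices has no $r$-solid induced subgraph, then $m\le2r\alpha(H)-r$. In particular, $\alpha(H)>m/(2r)$.
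\end{lemma}
\begin{proof}
We use induction on $m$. The statement is clear if $m<r$. Otherwise there is a set $S$ such that $H-S$ has components $H_1,\dots,H_\omega$ with $\omega>1+|S|/r$. Then $\omega\ge2$, and by induction
\[ m\le r(\omega-1)+\sum_{i=1}^{\omega}\big(2r\alpha(H_i)-r\big)\le2r\alpha(H)-r. \qedhere\]
\end{proof}

The power $\Delta^{1/k}$ comes from the following lemma.

\begin{lemma}\label{sparsify}
Let $r,\Delta\ge1$ and let $k$ be a positive integer. Let $F$ be a graph on $m$ vertices with $\Delta(F)\le\Delta$ and $\alpha(F)<\frac{m}{2(4r)^k}$. Then $F$ has a spanning subgraph $H$ with $\Delta(H)\le32r^2\Delta^{1/k}+1$ and $\alpha(H)<\frac m{2r}$.
\end{lemma}
\begin{proof}
Put $p=\Delta^{-1/k}/(4r)$ and $D_0=8r/p=32r^2\Delta^{1/k}$. For a spanning subgraph $H$, let $\mathcal I(H)$ be the family of its independent sets of size at least $m/(2r)$. Start with the edgeless graph and repeat the following step as long as $\mathcal I(H)\ne\emptyset$ and the step is possible: add to $H$ an edge of $F$ that is contained in at least $p|\mathcal I(H)|$ members of $\mathcal I(H)$ and whose ends both have degree less than $D_0$ in $H$.

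The final graph $H$ satisfies $\Delta(H)\le D_0+1$, so we are done if $\mathcal I(H)=\emptyset$. Suppose not. Each step multiplies $|\mathcal I(H)|$ by at most $1-p$, so $1\le2^m e^{-p|E(H)|}$ and $|E(H)|\le m/p$. Hence the set $Z$ of vertices of degree at least $D_0$ in $H$ has size at most $m/(4r)$.

Choose $I_1,\dots,I_k\in\mathcal I(H)$ independently and uniformly, and let $X=(I_1\cap\dots\cap I_k)\setminus Z$. Every set $I_i\setminus Z$ has at least $m/(4r)$ elements, so by convexity
\[ \mathbb E|X|=\sum_{v}\mathbb P(v\in I_1\setminus Z)^k\ge\frac m{(4r)^k}. \]
Since the process has stopped, each edge of $F-Z$ is contained in $I_1$ with probability less than $p$. Therefore the expected number of edges of $F[X]$ is at most
\[ \frac{m\Delta}2\,p^k=\frac m{2(4r)^k}. \]
Deleting one end of each such edge gives $\alpha(F)\ge\frac m{2(4r)^k}$, a contradiction.
\end{proof}

We also need a weak form of the rounding theorem of Kir\'aly, Lau and Singh \cite{kls}. We include a proof by their method.

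\begin{lemma}\label{rounding}
Let $E_v$ $(v\in V)$ be subsets of the ground set of a matroid such that each element lies in at most two of them. If the base polytope contains a point $x$ with $x(E_v)\le1$ for all $v$, then some base $B$ satisfies $|B\cap E_v|\le4$ for all $v$.
\end{lemma}
\begin{proof}
For a set $A$ of elements and $V'\subseteq V$, let $P(A,V')$ consist of the points $x$ of the base polytope that vanish outside $A$ and satisfy $x(E_v)\le1$ for $v\in V'$. Among the pairs with $P(A,V')\ne\emptyset$ and $|A\cap E_v|\le4$ for all $v\notin V'$, choose one with $|A|+|V'|$ minimum. Let $x$ be a vertex of $P(A,V')$. By minimality, the support of $x$ is $A$, and $|A\cap E_v|\ge5$ for $v\in V'$.

Let $f$ be the number of non-integral coordinates of $x$. For $v\in V'$ all coordinates in $A\cap E_v$ are non-integral, so $|V'|\le2f/5$. If $f=0$, then $V'=\emptyset$ and $A$ is the required base.

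Suppose that $f>0$. The sets whose rank inequality is tight at $x$ are closed under union and intersection, so their incidence vectors are spanned by those of a maximal chain of tight sets. The difference of two consecutive members of the chain has integral $x$-value, so it contains either no non-integral coordinate or at least two. Hence the tight rank inequalities impose at most $f/2$ independent equations on the non-integral coordinates. As $f/2+2f/5<f$, the point $x$ is not a vertex, a contradiction.
\end{proof}

Now we show how to put the pieces together.

\begin{lemma}\label{assemble}
Let $M$ be a positive integer and let $G$ be a $4M$-tough graph. Let $Q_1,\dots,Q_q$ be vertex-disjoint $4M$-solid subgraphs of $G$, and let $R$ be the set of the remaining vertices. Suppose that there are pairwise disjoint sets $L(v)\subseteq N(v)$, $v\in R$, each of size $M+1$.

Then there is a set $T$ of at most $Mq$ edges, at most four at each vertex, with the following property. Let $H$ be the spanning subgraph formed by the graphs $Q_j$, the set $T$, and the edges $vw$ with $v\in R$ and $w\in L(v)$. Then $H-U$ is $\frac{2M}{21}$-tough for every, possibly empty, set $U\subseteq R$ that is disjoint from all sets $L(v)$ and all edges of $T$.
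\end{lemma}
\begin{proof}
Draw an arc from each $v\in R$ to each vertex of $L(v)$. All indegrees are at most one, so the directed cycles are vertex-disjoint. Delete their arcs. The resulting digraph is acyclic, and in it each $v\in R$ still has $M$ distinct out-neighbors $c_1(v),\dots,c_M(v)$.

Fix $i\le M$. Starting at any vertex and applying $c_i$ while we are in $R$, we arrive at some $Q_j$. This partitions $V(G)$ into $q$ classes. Each class contains one of the sets $V(Q_j)$, so it has at least $4M$ vertices. Let $G_i$ be the connected multigraph obtained from $G$ by contracting the classes and deleting the loops. We identify its edges with edges of $G$.

\begin{claim}\label{trees}
There are spanning trees $T_i$ of $G_i$ $(1\le i\le M)$ such that each vertex of $G$ is incident with at most four of their edges, counted with multiplicity.
\end{claim}
\begin{proof}
Consider the direct sum of the graphic matroids of $G_1,\dots,G_M$, and let $E_v$ consist of the elements incident with $v\in V(G)$. By Lemma \ref{rounding} and the separation theorem, it is enough to find, for every $y\colon V(G)\to[0,\infty)$, spanning trees $T_i$ with
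\begin{equation}\label{dual}
\sum_{i=1}^M\sum_{uv\in T_i}(y_u+y_v)\le\sum_v y_v.
\end{equation}
Let $T_i$ be a minimum spanning tree of $G_i$ for the weights $\max\{y_u,y_v\}$. For $\lambda\ge0$ put $Z_\lambda=\{v:y_v>\lambda\}$. The edges of weight at most $\lambda$ are those avoiding $Z_\lambda$. At most $|Z_\lambda|/(4M)$ classes lie inside $Z_\lambda$, so these edges form a spanning subgraph of $G_i$ with at most
\[ \frac{|Z_\lambda|}{4M}+\omega(G-Z_\lambda)\le1+\frac{|Z_\lambda|}{2M} \]
components. Thus $T_i$ has at most $|Z_\lambda|/(2M)$ edges of weight greater than $\lambda$. Integrating over $\lambda$, its weight is at most $\sum_vy_v/(2M)$. Since $y_u+y_v\le2\max\{y_u,y_v\}$, this gives \eqref{dual}.
\end{proof}

Let $T$ be the union of the trees in Claim \ref{trees}. Let $U$ be as in the statement and put $R'=R\setminus U$. For each $i$ let
\[ F_i=T_i\cup\{vc_i(v):v\in R'\}. \]
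If every $Q_j$ is contracted to a vertex, then $F_i$ becomes a tree on $q+|R'|$ vertices. Indeed, this holds for $U=\emptyset$, and the vertices of $U$ are leaves of that tree.

Let $S\subseteq V(H-U)$. The graphs $Q_j-S$ and the isolated vertices of $R'\setminus S$ together have at most
\[ q+\frac{|S|}{4M}+|R'|-|S\cap R'| \]
components. Adding the edges of $F_i$ that avoid $S$, we lower this number by one with each edge. Of the $q+|R'|-1$ edges of $F_i$, at most $|S\cap R'|+a_i+b_i$ meet $S$. Here $a_i$ is the number of $v\in R'$ with $c_i(v)\in S$, and $b_i$ is the number of edges of $T_i$ meeting $S$. Hence
\[ \omega(H-U-S)\le1+\frac{|S|}{4M}+a_i+b_i. \]
The sets $L(v)$ are disjoint, so $\sum_ia_i\le|S|$, and $\sum_ib_i\le4|S|$ by Claim \ref{trees}. Averaging over $i$ gives
\[ \omega(H-U-S)\le1+\frac{21|S|}{4M}. \]
If the left-hand side is at least $2$, then it is at most $21|S|/(2M)$.
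\end{proof}

\textbf{Proof of Theorem \ref{main}.} Let $G$ be the given graph. If $G$ is complete, we take $G$ itself when it has at most two vertices, and the $\lceil s\rceil$-th power of a Hamiltonian cycle otherwise. So assume that $G$ is noncomplete. Put
\[ M=\lceil21s/2\rceil,\qquad r=4M\le46s,\qquad D=32r^2\Delta^{1/k}+1. \]
Let $Q_1,\dots,Q_q$ be a maximal family of vertex-disjoint $r$-solid subgraphs of maximum degree at most $D$, and let $R$ be the set of uncovered vertices.

Let $\emptyset\ne X\subseteq R$. Then $\alpha(G[X])\ge\frac{|X|}{2(4r)^k}$, since otherwise Lemmas \ref{sparsify} and \ref{solid} would give a further member of the family. By Claim \ref{expand},
\[ |N(X)|\ge\frac{(200s)^{k+1}}{2(4r)^k}\,|X|\ge100s|X|\ge(M+1)|X|. \]
By Hall's theorem there are pairwise disjoint sets $L(v)\subseteq N(v)$, $v\in R$, of size $M+1$. The graph $H$ given by Lemma \ref{assemble} is $s$-tough, and
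\[ \Delta(H)\le\max\{D+5,\,M+6\}\le10^5s^2\Delta^{1/k}. \]
This completes the proof. \hfill\qed

\section{Tough graphs without sparse tough subgraphs}\label{sec_lower}

Our examples join nearly antipodal points of a sphere. They are variants of the sampled Borsuk graphs of Feige, Langberg and Schechtman \cite{fls}. Large independent sets in their sparse subgraphs are found with a random half-space, as in \cite{kms}. We use the following consequence of the reverse hypercontractive inequality.

\begin{thm}[Borell \cite{borell}, see also \cite{morss}]\label{borell}
Let $x,z$ be independent standard Gaussian vectors in $\mathbb R^d$ and let $0\le\rho<1$. If $A,B\subseteq\mathbb R^d$ have Gaussian measure at least $\mu$, then
\[ \mathbb P\big(x\in A,\ \rho x+\sqrt{1-\rho^2}\,z\in B\big)\ge\mu^{2/(1-\rho)}. \]
\end{thm}

Let $\Psi(h)$ be the probability that a standard normal variable is at least $h$.

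\begin{lemma}\label{sphere}
For every $0<\eta<1$ there is $C$ with the following property. If $0<\delta\le1/2$, $K\ge C$ and $N\ge\delta^{-CK\log K}$, then there is a graph $F$ with $N$ vertices and at most $3(2/\delta)^{2K}N$ edges such that
\begin{enumerate}
\item[(a)] $\alpha(F)<\delta N$, and
\item[(b)] $\alpha(H)\ge\Psi(h)|V(H)|-e^{-(1-\eta)h^2K}|E(H)|$ for every subgraph $H$ of $F$ and every $h>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[ \lambda=(1-\eta)^{-1/6},\qquad\rho=1-1/K,\qquad\theta=\sqrt{2/K},\qquad p=(\delta/2)^{2K}. \]
Let $x,z$ be independent standard Gaussian vectors in $\mathbb R^d$ and let $y=-\rho x+\sqrt{1-\rho^2}\,z$. Chernoff's bound gives $\mathbb P(|z|>\lambda|x|)\le\big(\frac{2\lambda}{1+\lambda^2}\big)^d$. We can therefore fix $d=O_\eta(K\log(1/\delta))$, $d\ge2$, for which this probability is at most $p/2$.

If $|z|\le\lambda|x|$, then $y/\rho$ is within distance $\lambda\theta|x|/\rho$ of $-x$. For large $K$, the angle between $y$ and $-x$ is then at most $\arcsin(\lambda\theta/\rho)\le\lambda^2\theta$. So the unit vectors $\bar x=x/|x|$ and $\bar y=y/|y|$ satisfy
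\begin{equation}\label{antipodal}
\mathbb P\big(|\bar x+\bar y|>\lambda^2\theta\big)\le p/2.
\end{equation}

Take a maximal set of points of the unit sphere with pairwise distances at least $\xi=(\lambda^3-\lambda^2)\theta/2$. If $C$ is large, it has at most $(3/\xi)^d\le K^d\le N$ points. Every point of a Voronoi cell of this set is within distance $\xi$ of the center of the cell. A cell of normalized measure $\mu$ contains $\lfloor2N\mu\rfloor$ disjoint regions of measure $1/(2N)$, so there are at least $N$ such regions altogether. Choose $N$ of them as the vertices of $F$, and let $w_v$ be the center of the cell containing $v$.

Take $\lceil2N/p\rceil$ independent copies of $(x,y)$. A copy produces the edge $uv$ if
\[ \bar x\in u,\qquad\bar y\in v,\qquad|w_u+w_v|\le\lambda^3\theta. \]
For large $K$ we have $\lambda^3\theta<2$, so no loops arise. The number of edges is at most $3N/p$, as required.

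Let $A$ be a set of at least $\delta N$ vertices. The cone over their union has Gaussian measure at least $\delta/2$. By Theorem \ref{borell}, applied to this cone and its negative, both $x$ and $y$ lie in the cone with probability at least $p$. By \eqref{antipodal} and the choice of $\xi$, each copy produces an edge inside $A$ with probability at least $p/2$. Hence $A$ is independent with probability at most $e^{-N}<2^{-N}$, and we can fix an outcome satisfying (a).

To prove (b), let $g$ be a standard Gaussian vector and put
\[ X=\{v\in V(H):\langle g,w_v\rangle\ge h\}. \]
Then $\mathbb E|X|=\Psi(h)|V(H)|$. For an edge $uv$, the variable $\langle g,w_u+w_v\rangle$ is centered normal with variance at most $\lambda^6\theta^2=\frac2{(1-\eta)K}$. It is at least $2h$ with probability at most $e^{-(1-\eta)h^2K}$. Deleting one end of each edge of $H[X]$ and taking expectations, we obtain (b).
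\end{proof}

\textbf{Proof of Theorem \ref{lower}.} Let $\varepsilon=\min\{1/8,(s_0-1)/16\}$. For $s\ge s_0$ define $h=h(s)>0$ by
\begin{equation}\label{defh}
\Psi(h)=\frac{1+4\varepsilon}{s+1}<\frac12.
\end{equation}
The function $h(s)^2/(2\log s)$ is positive and continuous, and it tends to $1$. Let $c_1>0$ be its infimum on $[s_0,\infty)$, and let $c_2=\log s_0/\log(16s_0)$. Both numbers tend to $1$ as $s_0\to\infty$.

Fix $0<\eta<1$ and write $\Delta=t^\kappa$. Define $K$ by $12(16t)^{2K}=\Delta$. Then
\[ K\ge\frac{c_2}2\Big(\kappa-\frac{\log12}{\log s_0}\Big), \]
so for large $\kappa_0$ we can apply Lemma \ref{sphere} with $\delta=1/(8t)$ and any large $N$. The graph $F$ has at most $\Delta N/4$ edges, so at least $N/2$ of its vertices have degree at most $\Delta$. They induce a graph with independence number less than $N/(8t)$. By Lemma \ref{solid}, this graph has a $2t$-solid subgraph $G$. Thus $G$ is $t$-tough, $\Delta(G)\le\Delta$, and its order $n$ is at least $2t\ge s+1$.

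Let $H$ be an $s$-tough spanning subgraph of $G$. By Claim \ref{expand}, $\alpha(H)\le n/(s+1)$. Part (b) of Lemma \ref{sphere} and \eqref{defh} give
\[ \frac{|E(H)|}n\ge\frac{4\varepsilon}{s+1}\,e^{(1-\eta)h^2K}\ge s^{(1-\eta)c_1c_2\kappa-O(1)}, \]
where the implied constant depends only on $s_0$. Since $s^\kappa=\Delta^{\log s/\log t}$, any positive $c<(1-\eta)c_1c_2$ works if $\kappa_0$ is large. \hfill\qed

\medskip
\textbf{Proof of Corollary \ref{sharp}.} The lower bounds follow from Theorem \ref{lower}. Write $\Delta=t^\kappa$ and $t=(200s)^x$; we may assume $\kappa_0\ge1$. If $x<2$, then $D(\Delta,t,s)\le\Delta\le(200s)^{2\kappa}$. If $x\ge2$, then Theorem \ref{main} with $k=\lfloor x\rfloor-1$ gives
\[ D(\Delta,t,s)\le10^5s^2(200s)^{\kappa x/k}. \]
Here $x/k\le3$, and $x/k\to1$ as $x\to\infty$. Both upper bounds follow. \hfill\qed

\medskip
To prescribe the order of the examples, we adapt the embedding construction of \cite[Section 4]{ksv}.

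\begin{defi}
Let $F$ be a graph and let $j\ge0$ and $w\ge1$ be integers. The graph $G(F,j,w)$ is obtained by attaching $j$ pendant vertices to each vertex of $F$, and then adding a set $W$ of $w$ vertices, each adjacent to all other vertices.
\end{defi}

\begin{claim}\label{hub}
If $w\ge\max\{0,jt-1\}|V(F)|+t\alpha(F)$, then $G(F,j,w)$ is $t$-tough.
\end{claim}
\begin{proof}
Every cutset $S$ contains $W$. Let $X=S\cap V(F)$. After deleting $S$, at most $\alpha(F)$ components meet $F$, and there are at most $j|X|$ others. By assumption, $t\big(j|X|+\alpha(F)\big)\le|X|+w\le|S|$.
\end{proof}

\textbf{Proof of Theorem \ref{order}.} If $t\ge n^\gamma$, apply Theorem \ref{main} with $\Delta=n$ and $k=\lfloor\gamma\log n/\log(200s)\rfloor-1$. Then $n^{1/k}$ is bounded.

Otherwise $\kappa=\log n/\log t$ is unbounded, and we consider values of $n$ for which it is large. Take $\varepsilon$ and $h$ as in \eqref{defh}, with $s_0=s$. Put $N=\lfloor(1-\varepsilon)n\rfloor\ge(1-2\varepsilon)n$, $\delta=\varepsilon/t$, $\eta=1/2$ and $K=c\kappa/\log\kappa$. If $c=c(s)>0$ is small, then $\delta^{-CK\log K}\le\sqrt n\le N$, so Lemma \ref{sphere} gives a graph $F$. By Claim \ref{hub}, the graph $G(F,0,n-N)$ is $t$-tough.

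Let $H$ be an $s$-tough spanning subgraph of it. Applying Lemma \ref{sphere}(b) to $H[V(F)]$ and Claim \ref{expand} to $H$, we get
\[ e^{-h^2K/2}|E(H)|\ge\frac{(1+4\varepsilon)(1-2\varepsilon)-1}{s+1}\,n\ge\frac{\varepsilon n}{s+1}. \]
As $K$ is unbounded, so is $|E(H)|/n$. \hfill\qed

\medskip
The following special case of Lemma \ref{sphere} is used in the remaining sections.

\begin{lemma}\label{half}
For every $0<\varepsilon\le1/2$ there is $c>0$ such that, for all large $N$, there is a graph $F$ on $N$ vertices with $\alpha(F)\le\varepsilon N$ in which every subgraph $H$ with at most $N^{1+c/\log\log N}$ edges satisfies $\alpha(H)\ge|V(H)|/2-\varepsilon N$.
\end{lemma}
\begin{proof}
Use Lemma \ref{sphere} with $\eta=1/2$, $\delta=\varepsilon$ and $K=\frac{\log N}{C\log(1/\varepsilon)\log\log N}$, and choose $h$ with $\Psi(h)=(1-\varepsilon)/2$. Then $e^{-h^2K/2}=N^{-2c/\log\log N}$ for some $c=c(\varepsilon)>0$, and the statement follows from (b).
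\end{proof}

\section{Vertices of the smallest possible degree}\label{sec_many}

To prove Theorem \ref{many}(i), we set aside linearly many vertices before choosing the solid subgraphs, and show that at least half of them are not needed in Lemma \ref{assemble}.

\medskip
\textbf{Proof of Theorem \ref{many}.} (i) Let $G$ be the given graph and put $M=\lceil21s\rceil\le22s$. Then $G$ is $t$-tough for $t=3200M^4$, and $\alpha(G)\le n/t$.

Take a maximal family of vertex-disjoint stars with $2M+2$ leaves, and let $U_0$ be the set of their centers. The uncovered vertices induce a graph of maximum degree at most $2M+1$, so there are at most $(2M+2)\alpha(G)\le n/2$ of them. Hence
\[ |U_0|\ge\frac n{4M+6}\ge\frac n{5M}. \]

Let $Q_1,\dots,Q_q$ be a maximal family of vertex-disjoint $40M^2$-solid subgraphs of $G-U_0$, and let $R_0$ be the set of uncovered vertices of $G-U_0$. By Lemma \ref{solid}, $\alpha(G[X])\ge|X|/(80M^2)$ for every $X\subseteq R_0$. Together with Claim \ref{expand} this gives
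\[ |R_0|\le\frac n{40M^2}\qquad\text{and}\qquad|N(X)|\ge(2M+2)|X|\quad(X\subseteq R_0). \]

Put $R=U_0\cup R_0$. Allow each vertex of $U_0$ to use the leaves of its star, and each vertex of $R_0$ to use all its neighbors. A set $X\subseteq R$ may then use at least
\[ (2M+2)\max\{|X\cap U_0|,|X\cap R_0|\}\ge(M+1)|X| \]
vertices. By Hall's theorem there are disjoint sets $L(v)\subseteq N(v)$, $v\in R$, of size $M+1$ such that $L(u)\cap U_0=\emptyset$ for $u\in U_0$.

Let $T$ and $H$ be given by Lemma \ref{assemble}. Let $U$ consist of the vertices of $U_0$ that lie in no set $L(v)$ and on no edge of $T$. Since $q\le n/(40M^2)$,
\[ |U|\ge|U_0|-2Mq-(M+1)|R_0|\ge\frac n{10M}\ge\frac n{220s}. \]
The graph $H-U$ is $2s$-tough. Let $H'$ be obtained from it by joining each $u\in U$ to exactly $\lceil2s\rceil$ vertices of $L(u)$.

Let $S$ be a cutset of $H'$. Let $a$ be the number of components of $(H-U)-S$, and let $b$ be the number of vertices of $U\setminus S$ all of whose neighbors in $H'$ lie in $S$. Then $\omega(H'-S)=a+b$. The sets $L(u)$ are disjoint, so $b\le|S|/(2s)$. If $a\ge2$, then $a\le|S|/(2s)$. If $a\le1$, then $b\ge1$, so $a\le b$. In both cases $a+b\le|S|/s$, so $H'$ is $s$-tough.

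(ii) We may assume $\varepsilon\le1$. Put $N=\lfloor(1-\varepsilon/4)n\rfloor$ and let $F$ be given by Lemma \ref{half} for $\varepsilon/(4t)$. By Claim \ref{hub}, the graph $G(F,0,n-N)$ is $t$-tough. Let $H$ be an $s$-tough spanning subgraph of it, and let $Z$ be the set of vertices of $F$ that have degree at most $\log n$ in $H$. The graph $H[Z]$ has at most $N\log n$ edges, so for large $n$
\[ \frac{|Z|}2-\frac{\varepsilon n}4\le\alpha(H)\le\frac n{s+1}. \]
There are at most $\varepsilon n/4+1$ vertices outside $F$, and the statement follows. \hfill\qed

\section{Subgraphs with linearly many edges}\label{sec_linear}

We first give a lower bound that is valid for every $t$.

\begin{thm}\label{general}
Let $t>0$, let $j\ge0$ be an integer, and let
\[ s>\frac{\max\{1,2jt-1\}}{j+1}. \]
There is $c>0$ such that, for all large $n$, some $t$-tough graph of order $n$ has no $s$-tough spanning subgraph with fewer than $n^{1+c/\log\log n}$ edges.
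\end{thm}
\begin{proof}
Let $\varepsilon>0$ be small, and put
\[ b=\max\{0,jt-1\}+\varepsilon,\qquad N=\Big\lfloor\frac n{j+1+b}\Big\rfloor,\qquad w=n-(j+1)N. \]
Then $bN\le w\le bN+O(1)$. Let $F$ be given by Lemma \ref{half} for $\varepsilon/\max\{1,t\}$. By Claim \ref{hub}, the graph $G(F,j,w)$ is $t$-tough.

Let $H$ be a spanning subgraph of it with fewer than $n^{1+c/\log\log n}$ edges, where $c$ is half of the constant in Lemma \ref{half}. For large $n$, $H$ has an independent set $I\subseteq V(F)$ of size $\lceil(1/2-\varepsilon)N\rceil$. Let $S=W\cup(V(F)\setminus I)$. In $H-S$ the vertices of $I$ lie in distinct components, and the $j(N-|I|)$ pendant vertices attached to $V(F)\setminus I$ are isolated. Hence
\[ \frac{|S|}{\omega(H-S)}\le\frac{b+1/2+\varepsilon}{(j+1)/2-\varepsilon}+o(1). \]
As $\varepsilon\to0$, the fraction on the right tends to $\max\{1,2jt-1\}/(j+1)<s$.
\end{proof}

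For the matching upper bounds we quote two results.

\begin{thm}[Hasanvand \cite{walks}]\label{walk}
For every positive integer $j$, every $\frac1j$-tough graph has a spanning closed walk that visits each vertex at most $j+1$ times.
\end{thm}

\begin{thm}[Chen and Tang \cite{ct}]\label{frac}
The edges of every $2$-tough graph of order at least three can be given weights in $[0,1]$ so that the total weight is $2$ at every vertex and at least $2$ on every edge cut.
\end{thm}

\textbf{Proof of Theorem \ref{threshold}.} Let $t=1/j$. The edges of the walk in Theorem \ref{walk} form a spanning subgraph with at most $(j+1)n$ edges. Deleting a nonempty set $S$ cuts the walk into at most $(j+1)|S|$ segments, so this subgraph is $\frac1{j+1}$-tough.

Let $t\ge2$ and $n\ge3$. The weightings in Theorem \ref{frac} form a face of the subtour polytope, and a vertex of this polytope has at most $2n-3$ nonzero coordinates \cite{bp}. Let $H$ be the support of a vertex of this face. For a cutset $S$ of $H$, each component of $H-S$ sends weight at least $2$ to $S$, while $S$ receives at most $2|S|$. So $H$ is $1$-tough.

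The lower bounds follow from Theorem \ref{general}, applied with $j=1/t$ in the first case and with $j=0$ in the second. \hfill\qed

\medskip
The last proof uses Szemer\'edi's regularity lemma \cite{szemeredi} in the way it is used for matching covers in \cite{abkl}. Small cutsets are handled by the following result.

\begin{thm}[Nagamochi and Ibaraki \cite{ni}]\label{ni}
For every positive integer $k$, every graph $G$ of order $n$ has a spanning subgraph $H_0$ with at most $kn$ edges such that the ends of each edge of $G$ outside $H_0$ are joined by $k$ internally disjoint paths in $H_0$.
\end{thm}

\textbf{Proof of Theorem \ref{subquadratic}.} Let $G$ be $t$-tough. Fix $0<\eta<1$, choose $0<\varepsilon<\eta/2$ with $4\varepsilon(1+1/t)\le\eta(1/s-1/t)$, and let $n$ be large. Take an $\varepsilon$-regular partition $V_0,V_1,\dots,V_\ell$ of $G$ with $|V_0|\le\varepsilon n$, $|V_1|=\dots=|V_\ell|=L$ and $1/\varepsilon\le\ell=O_\varepsilon(1)$. Call a pair dense if it is $\varepsilon$-regular with density at least $\eta$.

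Let $H$ consist of the graph $H_0$ of Theorem \ref{ni} with $k=\lceil\eta n\rceil$, all edges outside the dense pairs, and a random set containing each edge of the dense pairs independently with probability $\eta$. By Markov's inequality and a union bound, we can fix an outcome such that $|E(H)|\le5\eta n^2$ and, in every dense pair $(V_i,V_j)$, any two sets $X\subseteq V_i$ and $Y\subseteq V_j$ of size at least $\varepsilon L$ are joined by an edge of $H$. It remains to show that $H$ is $s$-tough.

Let $S$ be a cutset of $H$. If $|S|<\eta n$, then $\omega(H-S)=\omega(G-S)\le|S|/t$ by the choice of $H_0$. So assume $|S|\ge\eta n$. For $i\ge1$, call $V_i$ large if $|V_i\setminus S|\ge3\varepsilon L$.

\begin{claim}\label{giant}
If $(V_i,V_j)$ is a dense pair of large parts, then some component of $H-S$ contains all but fewer than $\varepsilon L$ vertices of each of $A=V_i\setminus S$ and $B=V_j\setminus S$.
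\end{claim}
\begin{proof}
Let $Y$ be a minimal union of components of $H-S$ with $|Y\cap A|\ge\varepsilon L$. Then $|B\setminus Y|<\varepsilon L$, so $|Y\cap B|\ge\varepsilon L$, and hence $|A\setminus Y|<\varepsilon L$. If $Y$ had more than one component, minimality would give $|Y\cap A|<2\varepsilon L$, contradicting $|A|\ge3\varepsilon L$.
\end{proof}

The component in Claim \ref{giant} contains most of $V_i\setminus S$, so it is determined by $i$. Form $S'$ by adding to $S$ all parts $V_i$ $(i\ge1)$ that are not large and, from each part to which Claim \ref{giant} applies, the vertices outside its component. Then $|S'\setminus S|\le3\varepsilon n$, and every edge of $G-S'$ has both ends in the same component of $H-S$. Therefore
\[ \omega(H-S)\le\omega(G-S')+3\varepsilon n\le1+\frac{|S|+3\varepsilon n}t+3\varepsilon n\le\frac{|S|}s. \]
Since $\eta$ was arbitrary, the proof is complete. \hfill\qed

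\begin{remark}
Theorem \ref{subquadratic} fails for $s=t=1$. The graph $G(K_m,1,1)$ is $1$-tough by Claim \ref{hub}. Every $1$-tough spanning subgraph of it contains each edge $uv$ of $K_m$, as one sees by deleting $W$ and the other $m-2$ vertices of $K_m$. Thus the number of edges needed in the worst case to keep toughness $s$ in a $1$-tough graph is linear for $s\le1/2$, superlinear but subquadratic for $1/2<s<1$, and quadratic for $s=1$.
\end{remark}

\end{document}
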